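\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\def\u{\mathfrak{u}}
\def\g{\mathfrak{g}}
\def\a{\mathfrak{a}}
\def\so{\mathfrak{so}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{\operatorname{Tr}}
\def\I{\operatorname{I}}
\def\vol{\operatorname{vol}}
\def\Re{\operatorname{Re}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Energy minimizing almost complex structures]{Energy minimizing almost complex structures on almost abelian solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
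\subjclass[2020]{53C15, 53C43, 22E25, 22E40}
\keywords{Harmonic almost complex structure, energy minimizer, almost abelian Lie group, lattice, solvmanifold}

\begin{document}

\begin{abstract}
We show that every left invariant metric on an even dimensional almost abelian Lie group admits invariant harmonic almost complex structures, and we list them all when the group is not unimodular. We then determine the absolute minimizers of the energy, among all orthogonal almost complex structures, on three families of almost abelian solvmanifolds. The first consists of the solvmanifolds given by a normal matrix with exactly one expanding or exactly one contracting direction, the lattice being arbitrary. There the minimum is attained by an invariant structure, and we prove that this can fail for any prescribed numbers $p,q\geq 2$ of expanding and contracting directions. The examples include the Inoue surfaces of type $S^0$ and the Kodaira-Thurston manifold.
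\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $2n\geq 4$. The energy of a smooth orthogonal almost complex structure $J$ on $M$ is
\[ E(J)=\int_M\|\nabla J\|^2\vol_g, \]
where $\nabla$ is the Levi-Civita connection. It vanishes exactly when $J$ is K\"ahler. When there is no K\"ahler structure, the natural substitutes are the \textit{minimizers} of $E$. By this word we always mean absolute minimizers among all smooth orthogonal almost complex structures, of either orientation and in any homotopy class.

A critical point of $E$ is called \textit{harmonic}, and it is \textit{stable} if the second variation is non-negative. Wood \cite{Wood} proved that harmonicity amounts to $[J,\nabla^*\nabla J]=0$, an equation which serves as the definition on non-compact manifolds. Many solutions are known (see the survey \cite{Da}), but it is much harder to decide whether one of them is a minimizer. The basic result is due to Bor, Hern\'andez-Lamoneda and Salvai \cite{BHS}. By means of a Bochner formula, they showed that certain Gray-Hervella classes consist of minimizers when $g$ is conformally flat, or anti-self-dual in dimension $4$. Lower bounds for the energy in homotopy classes on the flat $6$-torus were recently given in \cite{FL}.

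A rich supply of harmonic structures was found by Andrada and Tolcachier \cite{AT} on almost abelian Lie groups $G=\R\ltimes_L\R^{2n-1}$ and on their compact quotients $M=\Gamma\backslash G$. Their main theorem characterizes the harmonicity of a left invariant $J$ by two nonlinear matrix equations. The corresponding problem for $G_2$-structures is treated in \cite{Mor}, and an example from \cite{AT} is used in \cite{FFLMS} to obtain a harmonic $\operatorname{SU}(2)$-structure. The characterization in \cite{AT} leaves open whether a given metric admits a solution, and which solutions, if any, minimize the energy.

In this article we address both questions. Let $S$ and $A$ be the symmetric and skew-symmetric parts of $L$, and set
\[ K=S^2+A^2-(\Tr L)A. \]
We show that each real eigenvector of $K$ gives rise to harmonic structures, so that solutions always exist, and that there are no other invariant solutions when $G$ is not unimodular. Our main result (Theorem \ref{theorem:main}) removes the assumption that $J$ is invariant. If $\kappa$ denotes the largest eigenvalue of $K$, it gives the sharp bound
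\begin{equation}\label{eq:bound}
E(J)\geq 4(\Tr S^2-\kappa)\vol(M)
\end{equation}
for \textit{every} orthogonal almost complex structure on $M$, and it describes all the cases of equality, under any one of three hypotheses. The first is that $L$ is normal and $S$ has exactly one positive or exactly one negative eigenvalue; in dimension $4$ this covers all normal $L$ with $S\neq0$. The second is a spectral gap condition on $S$. Neither of them involves the lattice. The third allows any $L$ and asks the quotient to be small in an explicit sense.

The right-hand side of \eqref{eq:bound} is the least energy of an invariant structure, so one might hope that \eqref{eq:bound} always holds. We show that it does not. For normal $L$ such that $S$ has $p\geq1$ positive and $q\geq 1$ negative eigenvalues, it holds on all the corresponding solvmanifolds if and only if $\min(p,q)=1$ (Corollary \ref{corollary:signature}). We do not obtain a necessary and sufficient condition for an individual pair $(L,\Gamma)$.

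The proof expands $J$ in Fourier series along the fibres of the torus bundle $M\to S^1$. This technique was applied on $\operatorname{Sol}$ manifolds to functions in \cite{BDV}, and to $1$-forms, for small fibres, in \cite{Lin}. See also \cite{GV} for the related stability problem for invariant unit vector fields in dimension $3$. The ingredient that allows us to handle fibres of any size is an integral inequality on the real line (Lemma \ref{lemma:key}).

The article is organized as follows. In \S\ref{section:prelim} we compute the energy density and set up the Fourier expansion. Invariant harmonic structures are studied in \S\ref{section:invariant}. In \S\ref{section:main} we prove the main theorem and a partial converse. Finally, \S\ref{section:examples} contains examples and an application to locally conformally K\"ahler (LCK) and SKT structures.

\section{Preliminaries}\label{section:prelim}

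For endomorphisms of a Euclidean space we use the inner product $\la B,B'\ra=\frac12\Tr(B^\top B')$ and its norm $|B|$. Thus $\|\nabla J\|^2=2\sum_j|\nabla_{e_j}J|^2$ in an orthonormal frame. The operator norm is denoted by $\op{B}$. We write $w\wedge v=wv^\top-vw^\top$, so that $\la B,w\wedge v\ra=\la Bv,w\ra$ for skew-symmetric $B$. Inner products are extended to complexifications as Hermitian products.

\subsection{Almost abelian Lie groups}

Let $\g=\R e_0\ltimes_L\u$ be a metric Lie algebra of dimension $2n\geq4$, where $\u$ is an abelian ideal, $e_0$ is a unit vector orthogonal to $\u$, and $L=\operatorname{ad}_{e_0}|_\u=S+A$. We fix an orthonormal basis $e_1,\ldots,e_{2n-1}$ of $\u$ and put $Ae_0=0$. The simply connected group is $G=\R\times\u$, with product $(t,u)(t',u')=(t+t',u+e^{tL}u')$. As left invariant vector fields, $e_0=\partial_t$ and $w\in\u$ is the derivative in the direction $e^{tL}w$. A dot will stand for $\partial_t$. By the Koszul formula (see \cite{Mi}), the connection acts on $\g$ by
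\[ \nabla_{e_0}=A,\qquad \nabla_w=e_0\wedge Sw\quad(w\in\u). \]

We identify $\Phi\in\so(\g)$ with the pair $(v,\varphi)$, where $v=\Phi e_0\in\u$ and $\varphi\in\so(\u)$ is the compression of $\Phi$ to $\u$. Then $|\Phi|^2=|v|^2+|\varphi|^2$. For $w\in\u$ the operator
\[ R_w\Phi:=[e_0\wedge w,\Phi]=(\varphi w,\;w\wedge v) \]
is skew-symmetric and has operator norm at most $|w|$.

An orthogonal almost complex structure on $G$, invariant or not, is a map $J=(v,\varphi):G\to\so(\g)$ with $J^2=-\I$. It is determined by the unit vector $v=Je_0$ and by its restriction $J'$ to $\a=\u\cap v^\perp$. A subscript $\a$ will denote the projection of a vector, or the compression of an endomorphism, to $\a$. We abbreviate $A_v=A_\a$ and $\nabla_0\Phi=\dot\Phi+[A,\Phi]$.

For $w\in\u$ we have $\nabla_wJ=w(J)+R_{Sw}J$ and $|R_wJ|^2=2(|w|^2-\la w,v\ra^2)$. Hence
\begin{equation}\label{eq:density}
\tfrac12\|\nabla J\|^2=|\nabla_0J|^2+\sum_{j\geq1}\Big(|e_j(J)|^2+2\la e_j(J),R_{Se_j}J\ra\Big)+2\big(\Tr S^2-|Sv|^2\big).
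\end{equation}
The endomorphism $B=\nabla_0J$ is skew-symmetric and anticommutes with $J$, so $Be_0\in\a$ and $Bv=-JBe_0$. Therefore
\begin{equation}\label{eq:time}
|\nabla_0J|^2=2|\dot v+Av|^2+|(\nabla_0J)_\a|^2.
\end{equation}
If $v$ is constant then $(\nabla_0J)_\a=\dot J'+[A_v,J']$.

\subsection{Fourier series on almost abelian solvmanifolds}

By an \textit{almost abelian solvmanifold} we mean a quotient $M=\Gamma\backslash G$ with the induced metric, where $\Gamma$ is generated by a lattice $\Lambda\subset\u$ and an element $(\ell,u_0)$ with $\ell>0$ and $e^{\ell L}\Lambda=\Lambda$. This forces $\Tr L=0$. If $L$ is not nilpotent then every lattice of $G$ has this form, because a lattice meets the nilradical $\u$ in a lattice \cite{Mo}. The manifold $M$ fibres over a circle of length $\ell$, with flat tori as fibres.

Let $\Lambda^*=\{k\in\u:\la k,\Lambda\ra\subset2\pi\Z\}$ and $\xi_k(t)=e^{tL^\top}k$. A smooth vector valued function on $M$ has an expansion $\Phi=\sum_{k\in\Lambda^*}\Phi_k(t)e^{i\la k,u\ra}$, and the vector field $w\in\u$ multiplies the $k$-th term by $i\la\xi_k,w\ra$. In particular, the smallest positive Laplace eigenvalue of the fibres is
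\[ \lambda_1=\min\{|\xi_k(t)|^2: 0\leq t\leq\ell,\ 0\neq k\in\Lambda^*\}. \]
With $\sigma=e^{\ell L^\top}$, invariance under $(\ell,u_0)$ means that $\Phi_{\sigma k}(t)=e^{i\la k,u_0\ra}\Phi_k(t+\ell)$. Also $\xi_{\sigma k}(t)=\xi_k(t+\ell)$. Put $I_k=\R$ if the $\sigma$-orbit $[k]$ is infinite, and $I_k=[0,r\ell]$ if it has $r$ elements. We apply Parseval's identity on each fibre and join the intervals along each orbit. For any Hermitian form $h$ with constant coefficients this gives
\begin{equation}\label{eq:parseval}
\int_Mh\big(\Phi,\dot\Phi,(e_j(\Phi))_j\big)=\vol(\u/\Lambda)\sum_{[k]}\int_{I_k}h\big(\Phi_k,\dot\Phi_k,(i\la\xi_k,e_j\ra\Phi_k)_j\big)\,dt.
\end{equation}
It follows that $\Phi_k$, $\dot\Phi_k$ and $|\xi_k|\Phi_k$ belong to $L^2(I_k)$. Under \eqref{eq:parseval}, the sum over $j$ in \eqref{eq:density} becomes $|\xi_k|^2|J_k|^2+C(S\xi_k,J_k)$, where for $w\in\u$ and $\Phi=(v,\varphi)\in\so(\g)\otimes\C$ we define
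\begin{equation}\label{eq:C}
C(w,\Phi)=2\Re\la i\Phi,R_w\Phi\ra=4\Re\la iv,\varphi w\ra.
\end{equation}

\section{Invariant harmonic structures on almost abelian Lie groups}\label{section:invariant}

Throughout this section $J$ is left invariant and $\tau=\Tr L$ is arbitrary. In our notation, \cite[Theorem 3.3]{AT} states that $J$ is harmonic if and only if
\begin{equation}\label{eq:AT}
(S^2v)_\a-\tau Av-J'A_vJ'Av=0,\qquad [A_v,J'A_vJ']+\tau[A_v,J']J'=0.
\end{equation}
Let us split $A_v=P+Q$, where $P$ commutes and $Q$ anticommutes with $J'$. Both are skew-symmetric, and $[A_v,J']=2QJ'$. By \eqref{eq:density} and \eqref{eq:time}, the energy density of $J$ is
\begin{equation}\label{eq:invariant}
e(J):=\|\nabla J\|^2=4\big(\Tr S^2-\la Kv,v\ra+2|Q|^2\big).
\end{equation}

\begin{theorem}\label{theorem:invariant}
Let $J$ be an orthogonal almost complex structure on $\g$, and let $v=Je_0$.
\begin{enumerate}
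\item[(i)] If $\g$ is not unimodular, then $J$ is harmonic if and only if $v$ is an eigenvector of $K$ and $J'$ commutes with $A_v$.
\item[(ii)] If $\g$ is unimodular, then $J$ is harmonic if and only if $[P,Q]=0$ and $Kv-2QAv\in\R v$. The solutions with $Q\neq0$ are unstable on every compact quotient.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $J'A_vJ'=Q-P$ and $(A^2v)_\a=(P+Q)Av$. Thus \eqref{eq:AT} reads
\[ (Kv)_\a=2QAv,\qquad [P,Q]=\tau Q. \]
Since $[P,Q]$ is orthogonal to $Q$, the second equation holds if and only if $\tau Q=0$ and $[P,Q]=0$. This proves both equivalences.

Assume that $[P,Q]=0$ and $Q\neq0$. Keep $v$ fixed and let $J'_s=e^{sJ'Q}J'e^{-sJ'Q}=J'+2sQ+O(s^2)$. As $P$ commutes with $J'_s$,
\[ |[A_v,J'_s]|^2=|[Q,J'_s]|^2=4|Q|^2-|QJ'_s+J'_sQ|^2=4|Q|^2-16s^2|Q^2|^2+O(s^3). \]
Hence the second variation is negative.
\end{proof}

\begin{corollary}\label{corollary:count}
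Every metric almost abelian Lie algebra of dimension $2n$ has at least $2^n$ harmonic almost complex structures, and this bound is attained. Moreover:
\begin{enumerate}
\item[(i)] if $\tau\neq0$, their number is either infinite or $2^nr$, where $r$ is the number of distinct real eigenvalues of $K$;
\item[(ii)] if $\tau=0$, their number is $12$ or infinite for $n=2$, and it is always infinite for $n\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\dim\u$ is odd, $K$ has real unit eigenvectors $\pm v$. A structure $J'$ commuting with $A_v$ preserves the eigenspaces of $A_v^2$, which have even dimension. There are two choices for $J'$ on an eigenspace of dimension $2$, and infinitely many on a larger one. This gives the lower bound and (i). The bound is attained when $S=\I$ and $A$ has simple eigenvalues. If $\tau=0$ and $n=2$, then $Q=0$ always and $K$ is symmetric, so there are $6$ or infinitely many choices of $v$.

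Let $\tau=0$ and $n\geq3$. Up to sign, $\nabla^*\nabla J=\sum_{j\geq0}[\nabla_{e_j},[\nabla_{e_j},J]]$, which is a multiple of the gradient of the quadratic form $\sum_j|[\nabla_{e_j},\cdot\,]|^2$ on $\so(\g)$. The normal space at $J$ to the compact manifold of orthogonal almost complex structures is the commutant of $J$. So every maximum point $J$ of $e$ is harmonic. If $Q=0$ at such a point, then by \eqref{eq:invariant} all structures with the same $v$ are maximum points. If $Q\neq0$, then $e^{sA_v}J'e^{-sA_v}$ gives a non-constant curve of maximum points.
\end{proof}

\section{Energy minimizers on almost abelian solvmanifolds}\label{section:main}

Let $M$ be an almost abelian solvmanifold. Now $K=S^2+A^2$ is symmetric; let $\kappa$ be its largest eigenvalue. By \eqref{eq:invariant}, the least energy of an invariant structure is
\[ E_0=4(\Tr S^2-\kappa)\vol(M). \]
We call $J$ \textit{standard} if $v=Je_0$ is constant, $Kv=\kappa v$, and $J'=e^{-tA_v}J'_*e^{tA_v}$ for a fixed orthogonal complex structure $J'_*$ on $\a$ commuting with $e^{\ell A_v}$. Standard structures have energy $E_0$, by \eqref{eq:density} and \eqref{eq:time}. Invariant standard structures always exist, and every standard structure is invariant if $n=2$ or $A=0$.

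To compare $E_0$ with the energy of an arbitrary structure we need the following inequality.

\begin{lemma}\label{lemma:key}
Let $x,y\in C^1(\R)$ satisfy $|\dot x|\leq x$ and $|\dot y|\leq y$. Let $U=(X,Y,Z)\in H^1(\R,\R^3)$ be non-zero, with $xU,yU\in L^2$. Then
\[ \int_\R\Big(|\dot U|^2+(x^2+y^2)|U|^2+Z^2\Big)dt>2\int_\R\Big((x+\dot x)XZ+(y-\dot y)YZ\Big)dt. \]
\end{lemma}

\begin{proof}
Put $p_1=XZ-\frac{d}{dt}(XZ)$ and $p_2=YZ+\frac{d}{dt}(YZ)$. Since $xXZ$ and $yYZ$ lie in $W^{1,1}(\R)$, the right-hand side equals $2\int(xp_1+yp_2)$. We have
\[ 2(xp_1+yp_2)\leq(x^2+y^2)|U|^2+\frac{p_1^2+p_2^2}{|U|^2}, \]
where the quotient is taken to be $0$ on $\{U=0\}$. So it suffices to prove that
\[ \mathcal D=|\dot U|^2+Z^2-\frac{p_1^2+p_2^2}{|U|^2} \]
has positive integral. Write $(X,Y)=r(\cos\theta,\sin\theta)$ and set
\[ d=\tfrac12|r^2-Z^2|,\qquad \nu=\min(r^2,Z^2),\qquad F=\nu\cos2\theta, \]
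with $F=0$ where $r=0$. As a function of $U$, $F$ is homogeneous of degree $2$ and locally Lipschitz, since it equals $X^2-Y^2$ where $r<|Z|$. Hence $F\in W^{1,1}(\R)$ and $\int\dot F=0$.

Almost everywhere on $\{r=0\}$ we have $p_1=p_2=\dot F=0$, so $\mathcal D-\dot F\geq Z^2$ there. We claim that almost everywhere on $\{r>0\}$,
\begin{equation}\label{eq:squares}
|U|^2(\mathcal D-\dot F)=(\dot d+\nu\cos2\theta)^2+\nu^2(\dot\theta+\sin2\theta)^2+(r^4-\nu^2)\dot\theta^2+(Z^4-\nu^2).
\end{equation}
Indeed, with $\rho=rZ$ we compute
\begin{align*}
p_1^2+p_2^2&=\dot\rho^2+\rho^2\dot\theta^2+\rho^2-2\rho\dot\rho\cos2\theta+2\rho^2\dot\theta\sin2\theta,\\
|U|^2\big(|\dot U|^2+Z^2\big)&=\dot\rho^2+\dot d^2+(r^4+\rho^2)\dot\theta^2+\rho^2+Z^4.
\end{align*}
Moreover $|U|^2=2\nu+2d$ and $\rho^2=\nu^2+2\nu d$. These give $|U|^2\nu=\rho^2+\nu^2$ and $|U|^2\dot\nu=2\rho\dot\rho-2\nu\dot d$, so that
\[ |U|^2\dot F=(2\rho\dot\rho-2\nu\dot d)\cos2\theta-2(\rho^2+\nu^2)\dot\theta\sin2\theta. \]
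Combining the three identities we get
\[ |U|^2(\mathcal D-\dot F)=\dot d^2+r^4\dot\theta^2+Z^4+2\nu\dot d\cos2\theta+2\nu^2\dot\theta\sin2\theta, \]
which is \eqref{eq:squares}. The four terms in \eqref{eq:squares} are non-negative, and therefore $\int\mathcal D\geq0$.

Suppose that $\int\mathcal D=0$. Then $Z=0$ almost everywhere on $\{r=0\}$, and the four terms vanish almost everywhere on $\{r>0\}$. By continuity, $Z^2\leq r^2$ everywhere. On a component of $\{d>0\}$ we thus have $\nu<r^2$, so $\theta$ is constant and $\dot d=-\nu\cos2\theta$ does not change sign. This is impossible, because $d$ tends to $0$ at both ends of the component. Hence $d\equiv0$. On the non-empty open set $\{U\neq0\}$ we then have $\nu>0$, so $\cos2\theta=0$ and $\dot\theta=-\sin2\theta$. These two equations are incompatible.
\end{proof}

We can now prove the main result. Eigenvalues are counted with multiplicity.

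\begin{theorem}\label{theorem:main}
Let $M$ be an almost abelian solvmanifold of dimension $2n\geq4$ satisfying one of the following conditions:
\begin{enumerate}
\item[(H1)] $L$ is normal, and $S$ has exactly one positive or exactly one negative eigenvalue;
\item[(H2)] $Lf=L^\top f=\mu f$ for some unit vector $f\in\u$ and $\mu\neq0$, and $\op{S|_{f^\perp}}\leq\frac12|\mu|$;
\item[(H3)] $\ell\op{A}<\pi$ and $\lambda_1>4\op{S}^2+2\op{A}^2$.
\end{enumerate}
Then every orthogonal almost complex structure $J$ on $M$ satisfies
\[ E(J)\geq4(\Tr S^2-\kappa)\vol(M), \]
with equality if and only if $J$ is standard. In cases {\rm(H1)} and {\rm(H2)} we have $\kappa=\op{S}^2$.
\end{theorem}

\begin{proof}
We begin with a reduction common to (H1) and (H2). After rescaling the metric and possibly replacing $e_0$ by $-e_0$, there is a unit vector $f$ with $Sf=f$ and $Af=0$ such that $\Theta=-S|_{f^\perp}$ satisfies
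\[ \Theta\geq0,\quad\Tr\Theta=1,\quad[\Theta,A]=0\quad\text{in case (H1)},\qquad \op{\Theta}\leq\tfrac12\quad\text{in case (H2)}. \]
In both cases $\op{S}=1$. The eigenvalue $1$ of $S$ is simple. The eigenvalue $-1$ can occur only in case (H1), and then it is simple too, so $A$ kills its eigenvector. Thus $\kappa=1$, and for a unit vector $v$,
\begin{equation}\label{eq:top}
|Sv|=1\iff Kv=v\ \Longrightarrow\ Av=0.
\end{equation}

We decompose any $\Phi=(v,\varphi)\in\so(\g)\otimes\C$ as
\[ v=af+b,\qquad\varphi=c\wedge f+\psi, \]
with $a\in\C$, $b,c\in f^\perp\otimes\C$ and $\psi\in\so(f^\perp)\otimes\C$. Setting $Y=(|a|^2+|\psi|^2)^{1/2}$, we have $|\Phi|^2=Y^2+|b|^2+|c|^2$. When $\Phi$ is a value of $J$, the vectors $Je_0=af+b$ and $Jf=-ae_0+c$ are orthonormal, so
\begin{equation}\label{eq:constraint}
|b|=|c|,\qquad\la b,c\ra=0,\qquad 1-|Sv|^2=|b|^2-|\Theta b|^2.
\end{equation}

Let $m$ be a non-negative Hermitian form such that $m(J)\leq2(1-|Sv|^2)$ pointwise. By \eqref{eq:density} and \eqref{eq:parseval},
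\[ \tfrac12\big(E(J)-E_0\big)\geq\vol(\u/\Lambda)\sum_{[k]}H_k, \]
where, writing $\Phi=J_k$ and $\xi=\xi_k$,
\[ H_k=\int_{I_k}\Big(|\nabla_0\Phi|^2+|\xi|^2|\Phi|^2+C(S\xi,\Phi)+m(\Phi)\Big)dt. \]
Clearly $H_0\geq\int_{I_0}|\nabla_0J_0|^2$. We will choose $m$ so that
\begin{equation}\label{eq:goal}
H_k>0\quad\text{whenever }k\neq0\text{ and }J_k\not\equiv0.
\end{equation}
This gives $E(J)\geq E_0$. If equality holds, then $J$ depends only on $t$ and $\nabla_0J=0$, so \eqref{eq:density} yields $|Sv|\equiv1$. By \eqref{eq:top} and \eqref{eq:time}, $J$ is then standard.

Fix $k\neq0$, and let $a,b,c,\psi$ be the components of $\Phi=J_k$. Write $\xi=\la\xi,f\ra f+\eta$, $x=|\la\xi,f\ra|$ and $y=|\eta|$. Each of $x,y$ is either identically zero or positive, hence smooth. From $\dot\xi=(S-A)\xi$ we obtain
\begin{equation}\label{eq:xy}
\dot x=x,\qquad y\dot y=-\la\Theta\eta,\eta\ra.
\end{equation}
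Since $\varphi S\xi=\la\xi,f\ra c+\la c,\Theta\eta\ra f-\psi\Theta\eta$, formula \eqref{eq:C} gives
\begin{equation}\label{eq:coupling}
\tfrac14|C(S\xi,\Phi)|\leq x|\la b,c\ra|+|a|\,|\la c,\Theta\eta\ra|+|\psi|\,|b\wedge\Theta\eta|.
\end{equation}

\medskip

$\bullet$ Case (H1): Both $\Theta$ and $\Theta'=\I-\Theta$ are non-negative. Write $|b|_\Theta^2=\la\Theta b,b\ra$, and likewise for $\Theta'$. Define $X,Z\geq0$ by
\[ X^2=|b|_\Theta^2+|c|_{\Theta'}^2,\qquad Z^2=|c|_\Theta^2+|b|_{\Theta'}^2, \]
so that $X^2+Y^2+Z^2=|\Phi|^2$. We take $m=Z^2$. To see that this choice is allowed, note that for a value of $J$ the relations \eqref{eq:constraint} imply $|b|_\Theta^2+|c|_\Theta^2\leq|b|^2\Tr\Theta=|b|^2$. Hence $Z^2\leq2|b|_{\Theta'}^2\leq2(|b|^2-|\Theta b|^2)$, as required.

If the orbit of $k$ is finite, then $|\xi(t)|=|e^{tS}k|$ is bounded on $\R$. So $S\xi=0$, and \eqref{eq:goal} is clear. Assume now that the orbit is infinite. Let $\{f_j\}$ be an orthonormal basis of $f^\perp$ with $\Theta f_j=\theta_jf_j$. By the Cauchy-Schwarz inequality and $\sum\theta_j=1$,
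\[ |b\wedge\Theta\eta|^2\leq|\eta|_\Theta^2\sum_j\theta_j|b\wedge f_j|^2=|\eta|_\Theta^2\sum_j\theta_j\big(|b|^2-|\la b,f_j\ra|^2\big)=|\eta|_\Theta^2\,|b|_{\Theta'}^2. \]
We also have
\[ |\la c,\Theta\eta\ra|\leq|\eta|_\Theta|c|_\Theta,\qquad|\la b,c\ra|\leq|b|_\Theta|c|_\Theta+|b|_{\Theta'}|c|_{\Theta'}\leq XZ. \]
By \eqref{eq:xy}, $0\leq-\dot y\leq y$ and $2|\eta|_\Theta=2\sqrt{-y\dot y}\leq y-\dot y$. Thus \eqref{eq:coupling} yields
\[ |C(S\xi,\Phi)|\leq4xXZ+4|\eta|_\Theta YZ\leq2(x+\dot x)XZ+2(y-\dot y)YZ. \]
Each of $X^2,Y^2,Z^2$ is a non-negative Hermitian form $h$ in $\Phi$. It is invariant under conjugation by $e^{sA}$, because $Af=0$ and $[\Theta,A]=0$. Consequently $\frac{d}{dt}h(\Phi)=2\Re h(\nabla_0\Phi,\Phi)$, and so $\big(\frac{d}{dt}\sqrt{h(\Phi)}\big)^2\leq h(\nabla_0\Phi)$ almost everywhere. Adding the three inequalities we get $\dot X^2+\dot Y^2+\dot Z^2\leq|\nabla_0\Phi|^2$. Now \eqref{eq:goal} follows from Lemma \ref{lemma:key}.

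\medskip

$\bullet$ Case (H2): Let $W=(|b|^2+|c|^2)^{1/2}$. By \eqref{eq:constraint} we may take $m=\frac34W^2$. We estimate the term $C$ in two ways. First, \eqref{eq:coupling} gives
\begin{equation}\label{eq:first}
|C(S\xi,\Phi)|\leq2W(xW+yY)\leq2W|\xi||\Phi|\leq W^2+|\xi|^2|\Phi|^2.
\end{equation}
Second, $C$ is invariant under the simultaneous action of $e^{sA}$ on its arguments, and $\dot\xi+A\xi=S\xi$. Therefore
\[ \frac{d}{dt}C(\xi,\Phi)=C(S\xi,\Phi)+4\Re\la i\nabla_0\Phi,R_\xi\Phi\ra. \]
The left-hand side integrates to zero over $I_k$, since $C(\xi,\Phi)$ is periodic for a finite orbit and lies in $W^{1,1}(\R)$ for an infinite one. Hence
\begin{equation}\label{eq:second}
\Big|\int_{I_k}C(S\xi,\Phi)\Big|\leq\int_{I_k}\big(4|\nabla_0\Phi|^2+|\xi|^2|\Phi|^2\big).
\end{equation}
Using \eqref{eq:first} with weight $\frac34$ and \eqref{eq:second} with weight $\frac14$, we obtain $H_k\geq0$.

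Suppose that $H_k=0$ and that $\Phi\neq0$ on some interval. There, all the inequalities in \eqref{eq:first} are equalities. So $W=|\xi||\Phi|$ and $(W,Y)=|\Phi|(x,y)/|\xi|$, whence $x=|\xi|^2$. By analyticity this holds on all of $\R$, and thus $0<x\leq1$ on $\R$. This contradicts $\dot x=x$ and proves \eqref{eq:goal}.

\medskip

$\bullet$ Case (H3): By \eqref{eq:density}, \eqref{eq:time} and $|Sv|^2-|Av|^2=\la Kv,v\ra$,
\[ \tfrac12\big(E(J)-E_0\big)=\int_M\Big(|(\nabla_0J)_\a|^2+2\big(\kappa-\la Kv,v\ra\big)\Big)+\vol(\u/\Lambda)\sum_{[k]}\int_{I_k}h_k\,dt, \]
where $J_k=(v_k,\varphi_k)$ and
\[ h_k=2|\dot v_k|^2+4\Re\la\dot v_k,Av_k\ra+|\xi_k|^2|J_k|^2+C(S\xi_k,J_k). \]
For $k\neq0$, formula \eqref{eq:C} gives
\[ h_k\geq\big(|\xi_k|^2-2\op{A}^2-4\op{S}^2\big)|v_k|^2+\big(|\xi_k||\varphi_k|-2\op{S}|v_k|\big)^2, \]
which is positive wherever $J_k\neq0$. The function $v_0$ is $\ell$-periodic. If $\bar v$ is its mean, then $\int\la\dot v_0,Av_0\ra=\int\la\dot v_0,A(v_0-\bar v)\ra$, and Wirtinger's inequality yields
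\[ \int_0^\ell h_0\,dt\geq2\Big(1-\frac{\ell\op{A}}{\pi}\Big)\int_0^\ell|\dot v_0|^2dt. \]
Thus $E(J)\geq E_0$. Equality forces $J$ to depend only on $t$, with $v$ constant, $Kv=\kappa v$ and $(\nabla_0J)_\a=0$. This means that $J$ is standard.
\end{proof}

Under the first two hypotheses, the solutions of \eqref{eq:AT} satisfy the following dichotomy.

\begin{corollary}\label{corollary:stable}
Assume {\rm(H1)} or {\rm(H2)}, and let $J$ be an invariant harmonic almost complex structure on $M$. If $|SJe_0|=\op{S}$ and $[A,J]=0$, then $J$ is a minimizer. Otherwise $J$ is unstable.
\end{corollary}

\begin{proof}
We normalize as in the previous proof. By \eqref{eq:top}, the two conditions say that $J$ is standard. In view of Theorem \ref{theorem:invariant}(ii), it remains to consider the case $Q=0$ and $Kv=\kappa'v$ with $\kappa'<1$. Then $v\perp f$ and $|Sv|<1$.

Let $g_s=\exp(s\,f\wedge v)$ and $J_s=g_sJg_s^{-1}$. We have $J_se_0=(\cos s)v+(\sin s)f$ and $(g_s^{-1}Ag_s)_\a=A_v-(\sin s)\,Av\wedge f$. The part of $Av\wedge f$ which anticommutes with $J'$ is $\frac12(Av\wedge f-J'Av\wedge J'f)$, and its squared norm is at most $\frac12|Av|^2$. So \eqref{eq:invariant} gives
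\[ e(J_s)-e(J)\leq4\big(\kappa'-1+|Av|^2\big)\sin^2s=4\big(|Sv|^2-1\big)\sin^2s, \]
and $J$ is unstable.
\end{proof}

We turn to the converse direction. For $N\geq1$, let $M_N\to M$ be the finite covering obtained by replacing $\Lambda$ with $N\Lambda$.

\begin{theorem}\label{theorem:failure}
Let $M$ be an almost abelian solvmanifold with $L$ symmetric, and order the eigenvalues of $L$ so that $|s_1|\geq|s_2|\geq|s_3|\geq\cdots$. If
\begin{equation}\label{eq:failure}
\sqrt{s_1^2-s_2^2}+\sqrt{s_1^2-s_3^2}<|s_1|,
\end{equation}
then for all large $N$ some orthogonal almost complex structure on $M_N$ has smaller energy than every invariant one.
\end{theorem}

\begin{proof}
We may assume $s_1=1$. Let $f_1,f_2,f_3$ be orthonormal eigenvectors for $s_1,s_2,s_3$, identify their span with $\R^3$, and put $m_j=(1-s_j^2)^{1/2}$. Fix an orthogonal complex structure $\varphi_*$ on the orthogonal complement of $\R^3$ in $\u$. Each map $v:M_N\to S^2\subset\R^3$ defines a structure $J=(v,(v\times\cdot)\oplus\varphi_*)$. By \eqref{eq:density}, \eqref{eq:parseval} and \eqref{eq:C},
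\[ \tfrac14\big(E(J)-E_0\big)=\int_{M_N}\Big(|dv|^2+2\sum_{j=1}^3s_j\la f_j(v),v\times f_j\ra+1-|Sv|^2\Big). \]
Take $v=\big(\sqrt{1-\varepsilon^2(p^2+q^2)},\varepsilon p,\varepsilon q\big)$ for smooth real functions $p,q$. After an integration by parts, the terms with $j=2,3$ are $O(\varepsilon^3)$. So the integral equals $\varepsilon^2\mathcal Q(p,q)+O(\varepsilon^3)$, where
\[ \mathcal Q(p,q)=\int_{M_N}\Big(|dp|^2+|dq|^2+4\Re\big(\bar q\,f_1(p)\big)+m_2^2|p|^2+m_3^2|q|^2\Big). \]
It is enough to make $\mathcal Q$ negative with complex functions, since we can then pass to the real or the imaginary parts.

Let $k\in\frac1N\Lambda^*$ with $Sk\neq0$, so that its orbit is infinite, and let $\alpha,\beta\in C_c^\infty(\R)$ be real. There are smooth functions $p,q$ on $M_N$ whose Fourier coefficients are supported on $[k]$, with $p_k=\alpha$ and $q_k=-i\beta$. For them $\mathcal Q$ is a positive multiple of
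\[ \mathcal Q_k(\alpha,\beta)=\int_\R\Big(\dot\alpha^2+\dot\beta^2+|\xi_k|^2(\alpha^2+\beta^2)-4\la\xi_k,f_1\ra\alpha\beta+m_2^2\alpha^2+m_3^2\beta^2\Big)dt. \]
For fixed $\alpha,\beta$ this is continuous in $k\in\u$, and the distance from $f_1$ to $\frac1N\Lambda^*$ tends to $0$. Hence it suffices to find $\alpha,\beta$ with $\mathcal Q_{f_1}(\alpha,\beta)<0$. Note that $\xi_{f_1}=xf_1$ with $x=e^t$.

By \eqref{eq:failure} we can choose $\nu_2>m_2$ and $\nu_3>m_3$ with $\nu_2+\nu_3=1$. Let $\alpha=x\mathcal K_{\nu_3}(x)$ and $\beta=x\mathcal K_{\nu_2}(x)$, where $\mathcal K_\nu$ is the modified Bessel function of the second kind. These functions are positive. They are $O(x^{\nu_2})$ and $O(x^{\nu_3})$ as $x\to0$, and they decay exponentially in $x$ as $x\to\infty$. The recurrence $x\mathcal K_\nu'=-\nu\mathcal K_\nu-x\mathcal K_{1-\nu}$ gives $\dot\alpha=\nu_2\alpha-x\beta$ and $\dot\beta=\nu_3\beta-x\alpha$. Integrating by parts,
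\begin{align*}
0&=\int_\R\Big((\dot\alpha-\nu_2\alpha+x\beta)^2+(\dot\beta-\nu_3\beta+x\alpha)^2\Big)dt\\
&=\int_\R\Big(\dot\alpha^2+\dot\beta^2+x^2(\alpha^2+\beta^2)-4x\alpha\beta+\nu_2^2\alpha^2+\nu_3^2\beta^2\Big)dt>\mathcal Q_{f_1}(\alpha,\beta).
\end{align*}
The strict inequality persists after cutting off $\alpha$ and $\beta$ outside a large interval.
\end{proof}

It follows that the condition on the signs in (H1) is the best possible one.

\begin{corollary}\label{corollary:signature}
Let $p,q\geq1$ with $p+q\leq2n-1$. The following are equivalent:
\begin{enumerate}
\item[(i)] every $2n$-dimensional almost abelian solvmanifold for which $L$ is normal and $S$ has $p$ positive and $q$ negative eigenvalues admits an invariant minimizer;
\item[(ii)] $\min(p,q)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{theorem:main} shows that (ii) implies (i). Let $p,q\geq2$. In the hyperplane $\{\sum s_j=0\}\subset\R^{p+q}$, consider the vectors with $p$ positive and $q$ negative entries which satisfy \eqref{eq:failure} after reordering. They form an open cone, which is non-empty because it contains vectors close to $(1,1,0,\ldots,0,-1,-1)$.

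Take a totally real number field of degree $p+q$. Its real embeddings identify its ring of integers $\mathcal O$ with a lattice in $\R^{p+q}$. By Dirichlet's unit theorem, the logarithms of the squares of its units form a lattice in the hyperplane, so one of them, say $s$, lies in the cone. For $L=\operatorname{Diag}(s)\oplus0$, the matrix $e^L$ preserves $\Lambda=\mathcal O\oplus\Z^{2n-1-p-q}$. Theorem \ref{theorem:failure} applies to the resulting solvmanifold, and (i) fails.
\end{proof}

\begin{remark}\label{remark:sharp}
(1) If $L$ is symmetric, then (H3) holds after replacing $\Lambda$ with $\frac1N\Lambda$ for large $N$. So in the situation of Theorem \ref{theorem:failure} the same metric Lie group has compact quotients with and without invariant minimizers.

(2) The last proof also applies to vectors close to $(1,-r,-r,r-\frac12,r-\frac12)$ with $\frac{\sqrt3}{2}<r<1$. Hence, for $n\geq3$, the constant $\frac12$ in (H2) cannot be replaced by any number larger than $\frac{\sqrt3}{2}$. We do not know its optimal value.
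\end{remark}

\section{Examples}\label{section:examples}

We now apply these results, in particular to some of the harmonic structures constructed in \cite{AT}. Recall that an invariant $J$ is integrable if and only if $L$ preserves $\a$ and $L|_\a$ commutes with $J'$ (see \cite[\S3]{AT}).

\subsection{Dimension 4}

A non-zero traceless symmetric $3\times3$ matrix has exactly one positive or exactly one negative eigenvalue. Therefore, if $L$ is normal and $S\neq0$, then for every lattice the minimizers are precisely the invariant structures with $|SJe_0|=\op{S}$. There are four of them if $S$ is invertible, and they form two circles otherwise.

\begin{example}[Inoue surfaces]
The Inoue surfaces of type $S^0$, with their invariant LCK metrics, correspond to $L=(\mu)\oplus\left[\begin{smallmatrix}-\mu/2&-a\\a&-\mu/2\end{smallmatrix}\right]$ for suitable $\mu,a\neq0$, with $Je_0$ an eigenvector for $\mu$ (see \cite{AO}). The complex structure of such a surface is a minimizer, of energy $2\mu^2\vol(M)$. All four minimizers are integrable.
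\end{example}

\begin{example}[$\operatorname{Sol}\times\R$]
Let $L=\operatorname{Diag}(1,-1,0)$. On every compact quotient the minimal energy is $4\vol(M)$. It is attained exactly by the invariant structures with $Je_0\perp\ker L$, one of which is the non-integrable structure of \cite[Example 5.1]{AT}. The harmonic almost K\"ahler structure of \cite[Example 5.2]{AT} has $Je_0\in\ker L$. It has twice the minimal energy and is unstable.
\end{example}

\begin{example}[Kodaira-Thurston manifolds]\label{example:KT}
Let $Le_1=e_2$ and $Le_2=Le_3=0$, and take $u_0=0$ and $\Lambda=\varepsilon(\Z e_1\oplus\Z\ell e_2\oplus\Z e_3)$. Here $K=0$ and $\op{S}=\op{A}=\frac12$. All the invariant structures are harmonic, with energy density $2$.

For $\ell=\varepsilon=1$ we have $\lambda_1=4\pi^2$, so (H3) holds. Thus Abbena's almost K\"ahler structure \cite{Ab}, whose harmonicity was proved in \cite{Wood}, is a minimizer.

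Now let $\ell>2\pi$ and $\omega=2\pi/\ell$. By \eqref{eq:density} and \eqref{eq:time}, a structure with $Je_0=\cos(\omega t)e_1-\sin(\omega t)e_2$ has energy density
\[ 4\big((\omega-\tfrac12)^2+\tfrac14\big)=2-4\omega(1-\omega)<2. \]
So no invariant structure is a minimizer, however small $\varepsilon$ is. This shows that the constant $\pi$ in (H3) is optimal. Since $S$ has eigenvalues $\pm\frac12$ and $0$, it also shows that normality cannot be omitted from (H1).
\end{example}

\subsection{Dimension \texorpdfstring{$\geq 6$}{at least 6}}

\begin{example}[Monodromy of Pisot or Salem type]
Let $B\in\operatorname{SL}(2n-1,\Z)$ be diagonalizable over $\C$, with no negative eigenvalues and with exactly one eigenvalue of modulus greater than $1$. Then $B=e^L$ for a real matrix $L$ which is normal for a suitable inner product, and (H1) holds on the mapping torus of $B$. If $\zeta_2,\ldots,\zeta_{2n-1}$ are the other eigenvalues, then
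\[ \min E=4\vol(M)\sum_{j\geq2}\log^2|\zeta_j|. \]
When none of the $\zeta_j$ is real, we can choose $J'$ commuting with $L|_\a$, and so some minimizer is integrable.
\end{example}

\begin{example}
Let $L\neq0$ be symmetric with $|s_1|=|s_2|$, and suppose that $G$ has a lattice. If $s_3=0$ then (H1) holds, and if $s_3\neq0$ then \eqref{eq:failure} holds. Hence all compact quotients admit an invariant minimizer if and only if $L$ has rank $2$, that is, $G=\operatorname{Sol}\times\R^{2n-3}$. In particular, the solvmanifolds of \cite[Example 5.6]{AT}, where $L$ has eigenvalues $\pm1$ with multiplicity $n-1\geq2$, have finite coverings without invariant minimizers.
\end{example}

\subsection{LCK and SKT structures and the minimizing condition}

LCK structures are always harmonic \cite{GM}, and so are the invariant SKT structures for which $Je_0$ is an eigenvector of $L$ \cite[Proposition 5.14]{AT}. On almost abelian solvmanifolds we can say more.

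\begin{corollary}
Let $J$ be an invariant orthogonal complex structure on an almost abelian solvmanifold of dimension $2n$. Suppose that either $(J,g)$ is LCK and $n\geq3$, or $(J,g)$ is SKT and $Je_0$ is an eigenvector of $L$. Then $J$ is a minimizer.
\end{corollary}

\begin{proof}
We use the characterizations in \cite[Theorem 3.3]{AO} and \cite[Theorem 4.6]{AL}, restated in \cite[Theorems 4.2 and 5.13]{AT}. In both cases $L=(\mu)\oplus D$ on $\R v\oplus\a$, with $[D,J']=0$. In the LCK case the symmetric part of $D$ is scalar, hence equal to $-\frac{\mu}{2n-2}\I$. In the SKT case its eigenvalues lie in $\{0,-\frac\mu2\}$. If $\mu=0$, then $E(J)=0$ by \eqref{eq:invariant}. Otherwise (H2) holds with $f=v$, and $J$ is standard.
\end{proof}

Neither restriction can be dropped. In Example \ref{example:KT}, the invariant structures with $Je_0=e_1$ are both LCK and SKT, and they are not minimizers when $\ell>2\pi$.

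\begin{thebibliography}{99}

\bibitem{Ab}
Abbena, E.: An example of an almost K\"ahler manifold which is not K\"ahlerian. Boll. Unione Mat. Ital., VI. Ser. A \textbf{3}, 383--392 (1984)

\bibitem{AO}
Andrada, A., Origlia, M.: Lattices in almost abelian Lie groups with locally conformal K\"ahler or symplectic structures. Manuscripta Math. \textbf{155}, 389--417 (2018)

\bibitem{AT}
Andrada, A., Tolcachier, A.: Harmonic almost complex structures on almost abelian Lie groups and solvmanifolds. arXiv:2303.02231 (2023)

\bibitem{AL}
Arroyo, R., Lafuente, R.: The long-time behavior of the homogeneous pluriclosed flow. Proc. Lond. Math. Soc. \textbf{119}, 266--289 (2019)

\bibitem{BDV}
Bolsinov, A.V., Dullin, H.R., Veselov, A.P.: Spectra of Sol-manifolds: arithmetic and quantum monodromy. arXiv:math-ph/0503046 (2005)

\bibitem{BHS}
Bor, G., Hern\'andez-Lamoneda, L., Salvai, M.: Orthogonal almost-complex structures of minimal energy. Geom. Dedicata \textbf{127}, 75--85 (2007)

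\bibitem{Da}
Davidov, J.: Harmonic almost Hermitian structures. arXiv:1605.06804 (2016)

\bibitem{FFLMS}
Fadel, D., Fowdar, U., Loubeau, E., Moreno, A.J., S\'a Earp, H.N.: Flows of geometric structures II. arXiv:2607.23231 (2026)

\bibitem{FL}
Fadel, D., Loubeau, E.: Topology of isometric classes and flows of geometric structures. arXiv:2606.12031 (2026)

\bibitem{GM}
Gonz\'alez-D\'avila, J.C., Mart\'in Cabrera, F.: Harmonic $G$-structures. Math. Proc. Camb. Phil. Soc. \textbf{146}, 435--459 (2009)

\bibitem{GV}
Gonz\'alez-D\'avila, J.C., Vanhecke, L.: Energy and volume of unit vector fields on three-dimensional Riemannian manifolds. Differential Geom. Appl. \textbf{16}, 225--244 (2002)

\bibitem{Lin}
Lin, F.: Monopole Floer homology and SOLV geometry. arXiv:1812.10848 (2018)

\bibitem{Mi}
Milnor, J.: Curvatures of left invariant metrics on Lie groups. Adv. Math. \textbf{21}, 293--329 (1976)

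\bibitem{Mor}
Moreno, A.J.: Harmonic $G_2$-structures on almost Abelian Lie groups. arXiv:2212.05168 (2022)

\bibitem{Mo}
Mostow, G.D.: Factor spaces of solvable groups. Ann. of Math. \textbf{60}, 1--27 (1954)

\bibitem{Wood}
Wood, C.M.: Harmonic almost-complex structures. Compos. Math. \textbf{99}, 183--212 (1995)

\end{thebibliography}
\end{document}
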